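# Spontaneous scalarization of static fluid stars: global bifurcation and loss of spherical symmetry

Claude

*Autonomous unpublished manuscript*

*2020 Mathematics Subject Classification.* 83D05, 83C55, 47J15, 35J47.
*Key words and phrases.* Bifurcation, scalar-tensor gravity, fluid ball theorem.

**Abstract.** We prove that the scalarized stars found numerically by Damour and Esposito-Farèse in 1993 exist as exact solutions. We also prove that in their theory, unlike in general relativity, a static perfect fluid star need not be spherical. For sufficiently negative coupling, each finite reflection group of $\mathbb R^3$ gives a global branch of static stars whose scalar field vanishes exactly on the mirrors. Among them are stars whose symmetry group is exactly that of a prism, a cube or an icosahedron. No weak-field assumption is made, and the density may jump.

**Contents.** 1 Introduction. 2 Preliminary materials. 3 A necessary condition for bifurcation and an index formula. 4 A bifurcation theorem of Rabinowitz type. 5 Symmetry of the bifurcating stars. 6 Spherical stars with prescribed central pressure. A Appendix: The linearized Einstein–Euler equations.

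## 1 Introduction

Let $a:\mathbb R\to\mathbb R$ be smooth. In the scalar-tensor theory with coupling $a$, gravity is described by a Lorentzian metric $\mathbf g$ and a function $\varphi$, and matter moves in the metric $e^{2a(\varphi)}\mathbf g$. For a perfect fluid with density $\rho$, pressure $p$ and $\mathbf g$-unit velocity $n$, the field equations are
$$\mathbf{Ric}=2\,d\varphi^2+8\pi\big(T-\tfrac12(\operatorname{tr}T)\mathbf g\big),\qquad \Box\varphi=-4\pi a'(\varphi)\operatorname{tr}T, \tag{1.1}$$
where $T=e^{4a}((\rho+p)\,n\otimes n+p\,\mathbf g)$.

Write a static metric on $\mathbb R\times\mathbb R^3$ as $\mathbf g=-e^{2v}dt^2+e^{-2v}g$. By Euler's equation, the enthalpy $\int_0^p dp/(\rho+p)$ of a barotropic fluid at rest equals
$$h:=-v-a(\varphi)$$
up to a constant, which we absorb into $v$ by rescaling $t$ and $g$. With $\rho$ and $p$ regarded as functions of $h$, (1.1) becomes
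$$\operatorname{Ric}(g)=2\,dv^2+2\,d\varphi^2-Wg,\qquad \Delta_gv=\Sigma,\qquad -\Delta_g\varphi=V\varphi, \tag{1.2}$$
$$W=16\pi e^{4a-2v}p,\quad \Sigma=4\pi e^{4a-2v}(\rho+3p),\quad V=-4\pi e^{4a-2v}(\rho-3p)\frac{a'(\varphi)}{\varphi}. \tag{1.3}$$

A *star* is an asymptotically flat solution of (1.2) on $\mathbb R^3$, with $\varphi\to0$ at infinity, whose body $\{h\ge0\}$ is diffeomorphic to a closed ball. It is *scalarized* if $\varphi\not\equiv0$. Its *symmetry group* consists of the diffeomorphisms of $\mathbb R^3$ that preserve $g$ and $v$.

For $\varphi=0$ we have general relativity, whose spherical stars are those of Tolman, Oppenheimer and Volkoff (TOV). The fluid ball conjecture asserted that there are no other static stars. After work of Künzle and Savage [15], Beig and Simon [3], and Lindblom and Masood-ul-Alam [16], it was proved for monotone equations of state by Masood-ul-Alam [17].

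In 1993 Damour and Esposito-Farèse [4] found numerically that, for $a=\beta\varphi^2/2$ with $\beta=-6$, sufficiently compact TOV stars have scalarized companions. Harada [10] traced this to a linear instability. The effect is called spontaneous scalarization and has a large literature; see the review [6] and, for recent work, [19]. As far as we know, that literature rests on numerical integration and formal expansions such as [13], and two basic questions have had no rigorous answer. Do scalarized stars exist? Does the fluid ball theorem survive in this theory? We answer yes to the first and no to the second.

(**Notations.** Fix $q>3$, $\tau=3/4$ and $\tau'=7/8$, and put $\langle x\rangle=(1+|x|^2)^{1/2}$. The space $C^1_\tau$ has norm $\sup(\langle x\rangle^\tau|w|+\langle x\rangle^{\tau+1}|\partial w|)$. The space $W^{k,q}_\nu$ has norm $\sum_{j\le k}\|\langle x\rangle^{\nu+j-3/q}\partial^jw\|_{L^q}$. Solutions are of class $W^{2,q}_{\rm loc}$. Asymptotic flatness means that $g-\delta$, $v-v_\infty$ and $\varphi$ lie in $C^1_\tau$ for some constant $v_\infty$. We write $L_g=g^{ij}\partial_i\partial_j$ and $\xi^k=g^{ij}\Gamma^k_{ij}$, so that $\Delta_g=L_g-\xi$. The round metric of $S^2$ is $\sigma$, and products of one-forms are symmetric.)

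We work under three assumptions.

**Hypothesis 1.1.** The function $a$ is smooth and even, with $a(0)=0$ and $a''(0)=\beta$. The function $\rho(h)$ is nondecreasing, zero for $h\le0$, positive for $h>0$, and $C^1$ except at finitely many points. The pressure satisfies $p'=\rho+p$, with $p=0$ for $h\le0$. Let $D$ be the finite set consisting of $0$ and the points near which $\rho$ is not Lipschitz.

This allows polytropes, incompressible fluids and phase transitions. It gives $p\le(e^h-1)\rho$ for $h\geq 0$, and
$$dW=-4\Sigma\,dv+4V\varphi\,d\varphi,\qquad 0\le W\le\tfrac43\Sigma. \tag{1.4}$$

**Hypothesis 1.2.** $I\subset(0,\infty)\setminus D$ is an open interval, and for each $c\in I$ the TOV solution with central enthalpy $c$ has finite radius.

By Lemma 2.2, the radius is always finite if $\rho\ge\kappa h^3$ for small $h>0$ and some $\kappa>0$.

**Hypothesis 1.3.** $\Gamma\subset O(3)$ is a finite group generated by reflections, with $\ell\ge0$ mirrors. $Y$ is the product of $\ell$ unit linear forms defining the mirrors. $G\subset O(3)$ is the group of all maps permuting the mirrors, and $\chi:G\to\{\pm1\}$ is defined by $Y\circ\gamma=\chi(\gamma)Y$.

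The polynomial $Y$ is harmonic, because $\Delta Y$ is odd across every mirror and has degree less than $\ell$. Here are some examples.

| Mirrors | $\ell$ | $G$ |
|---|---|---|
| none | $0$ | $O(3)$ |
| one plane | $1$ | $O(2)\times\mathbb Z_2$ |
| equally spaced planes through a line | $\ge2$ | prismatic, of order $8\ell$ |
| the coordinate planes | $3$ | cubic, of order $48$ |
| those of an icosahedron | $15$ | icosahedral, of order $120$ |

Let $ds^2+f(s)^2\sigma$ be the metric $g$ of the TOV star with central enthalpy $c$, and let $V_c=-4\pi\beta e^{-2v}(\rho-3p)$ on that star. Define
$$\Lambda_\ell(c)=\sup_{0\ne z\in C_c^\infty(0,\infty)}\frac{\int V_c\,z^2f^2\,ds}{\int\big(f^2z'^2+\ell(\ell+1)z^2\big)\,ds}. \tag{1.5}$$
Thus $\Lambda_\ell(c)>1$ exactly when $-\Delta_g-V_c$ has a negative direction of angular degree $\ell$. We prove the following.

* If $\Lambda_\ell-1$ changes sign on $I$, a global branch of scalarized stars with nodal set $\{Y=0\}$ bifurcates from the TOV family (Theorem 4.1).
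* If $0$ is an endpoint of $I$, this happens whenever $\beta<-C(\ell+1)^2$, with $C$ independent of $a$ and $\Gamma$ (Corollary 4.2).
* The symmetry group of each of these stars is exactly $G$ (Theorem 5.1).
* For $a=\beta\varphi^2/2$ with $\beta<0$, and under two further conditions on $\rho$, every TOV star with $\Lambda_0>1$ has a spherical scalarized companion with the same central pressure (Theorem 6.1).

The coefficient $\Sigma$ may be discontinuous, so bifurcation theorems for smooth maps do not apply directly. We use two norms instead. The problem is posed as a fixed point equation in $C^1_\tau$, while differences of solutions are linearized in a weaker norm, where monotonicity of $\rho$ replaces differentiability. This shows that, within general relativity and at fixed central enthalpy, a TOV star is an isolated fixed point of index $\pm1$. In the full theory the index drops to $0$ when the scalar field acquires a negative direction, and this jump forces the branch.

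Section 2 sets up the fixed point equation and Section 3 computes the index. Sections 4–6 contain the main results. The linear analysis is deferred to Appendix A. Hypotheses 1.1–1.3 are in force in Sections 2–5.

## 2 Preliminary materials

We use the interior estimates and maximum principles for strong solutions in [8]. We also use the fixed point index of continuous, locally compact maps [9]. It is defined for every compact, relatively open set of fixed points. It is additive, is multiplicative for product maps, and equals $\pm1$ at a fixed point where the derivative exists and does not have eigenvalue $1$. If a compact set of solutions is relatively open in the solution set over a parameter interval, then all its slices have the same index.

**Lemma 2.1.** *Let $g$ be a Riemannian metric with $g-\delta\in C^1_\tau$.*

(i) *$L_g:W^{2,q}_{\tau'}\to W^{0,q}_{\tau'+2}$ is an isomorphism.*

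(ii) *If $L_gy=0$ on $\mathbb R^3$ and $y=O(|x|^{1-\tau})$ at infinity, then $y$ is constant.*

*Proof.* For $g=\delta$, (i) is a standard result, valid for all weights in $(0,1)$; see [2]. Outside a large ball, $L_g$ is a small perturbation of $\Delta$. A cutoff and the interior estimates therefore give $\|y\|\le C(\|L_gy\|+\|y\|_{L^q(B_R)})$. The maximum principle makes $L_g$ injective, so compactness removes the last term. The method of continuity proves (i).

In (ii), scaled Schauder estimates give $\partial^2y=O(|x|^{-1-\tau})$. Hence $\Delta y=(\Delta-L_g)y=O(|x|^{-5/2})$. So $y$ is a decaying Newtonian potential plus a harmonic function of sublinear growth, and it has a limit at infinity. Apply the maximum principle. ∎

### 2.1 Radial solutions

For $g=ds^2+f^2\sigma$ and radial $v,\varphi$, system (1.2) is equivalent to
$$(f^2)''=2+2Wf^2,\qquad (f^2v')'=f^2\Sigma,\qquad (f^2\varphi')'=-f^2V\varphi, \tag{2.1}$$
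$$f'^2=1+f^2\big(v'^2+\varphi'^2+\tfrac12W\big). \tag{2.2}$$
Prescribe $\varphi(0)$ and $h(0)=c\in(0,\infty)\setminus D$, and require $f^2$, $(f^2)'$, $f^2v'$ and $f^2\varphi'$ to vanish at $0$. Near $s=0$ the coefficients are Lipschitz, so the contraction principle solves (2.1). By (1.4), the difference of the two sides of (2.2), multiplied by $f^2$, is constant. It is therefore zero.

Where $h'<0$, take $h$ as the independent variable. The equations are then locally bounded and measurable in this variable, and smooth in the unknowns. So the solution continues uniquely while $h'<0$ and $\varphi$ stays bounded. On compact intervals it depends continuously on the data.

It also depends continuously on $\varepsilon\ge0$ if $\rho$ is replaced by
$$\rho^\varepsilon(h)=\int_0^1\rho(h-\varepsilon r)\,\mu(r)\,dr,$$
where $\mu$ is a smooth probability density supported in $[0,1]$ and positive on $(0,1)$. For $\varepsilon>0$, the function $\rho^\varepsilon$ is smooth and satisfies Hypothesis 1.1.

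**Lemma 2.2.** *Suppose that on $[0,R)$, $R\le\infty$, we have $h>0$ and $a(\varphi)$ is nondecreasing. Put $m=f^2v'$.*

(i) *$s\le f\le e^{4c/3}s$ on $[0,R)$.*

(ii) *If $\rho\ge\kappa h^3$ on $(0,c]$ for some $\kappa>0$, then $R<\infty$.*

(iii) *If $R<\infty$, then $m(R)/R\le2e^{12c}\,(v(R)-v(0))$.*

*Proof.* Both $v$ and $a(\varphi)$ are nondecreasing, so each increases by at most $c$. By (2.2), $f\ge s$. By (1.4) and (2.1), $(f^2)'\le2s+\frac83f^2v'$. Integration gives (i).

Suppose that $R=\infty$ in (ii). Then $m'\gtrsim s^2h^3$ and $-h'\gtrsim m/s^2$. Since $h$ decreases, $m\gtrsim s^3h^3$. Thus $(h^{-2})'\gtrsim s$ and $h\lesssim1/s$. On the other hand, $h(s)\gtrsim\int_s^\infty m(r)r^{-2}dr\ge m(s)/s$. So $m$ is bounded, and $h\gtrsim1/s$ for $s\ge1$. The latter gives $m'\gtrsim1/s$, a contradiction.

For (iii), note that $\Sigma=4\pi e^{2h+6a}(\rho+3p)$ is a nonincreasing function times a factor in $[1,e^{6c}]$. With (i), this gives $m(s)\ge e^{-6c-8c/3}(s/R)^3m(R)$. Now integrate $v'\ge e^{-8c/3}m/s^2$. ∎

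For $\varphi=0$, finite radius criteria of this kind are known; see [21, 23].

**Lemma 2.3.** *A radial solution on $[0,\infty)$ with $h'<0$ for $s>0$, with finite radius and with $\varphi\to0$ is a star in suitable global harmonic coordinates. For TOV solutions, $(g-\delta,v-v_\infty)\in C^1_\tau$ depends continuously on $(c,\varepsilon)$ near $I\times\{0\}$.*

*Proof.* Let $y$ solve $(f^2y')'=2y$ with $y(0)=0$ and $y'(0)>0$. Then $y$ is increasing, and the coordinates $x=y(s)\omega$, $\omega\in S^2$, are harmonic.

Outside the body, $f^2=(s-s_0)^2-\text{const}$. There $y$ is a positive multiple of $s-s_0$ plus a solution of order $s^{-2}$. Normalize $y$ so that $y'\to1$. We have
$$g_{ij}=(f/y)^2\delta_{ij}+\big(y'^{-2}-(f/y)^2\big)x_ix_j/|x|^2 .$$
At infinity $g-\delta=O(|x|^{-2})$ and $v-v_\infty,\ \varphi=O(|x|^{-1})$, with the corresponding bounds on derivatives.

At the centre $f''$, $y''$, $v'$ and $\varphi'$ are $O(s)$. So the fields are $C^1$, with first derivatives $O(|x|)$. In harmonic coordinates (1.2) is elliptic, and it holds weakly across the origin. This gives $W^{2,q}_{\rm loc}$ regularity.

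For TOV solutions all these bounds are locally uniform in $(c,\varepsilon)$. Continuity follows from continuous dependence on compact intervals. ∎

### 2.2 The fixed point equation

Let $X$ be the space of $w=(g-\delta,U,\varphi)\in C^1_\tau$ such that
$$\gamma^*g=g,\qquad U\circ\gamma=U,\qquad \varphi\circ\gamma=\chi(\gamma)\varphi\qquad(\gamma\in G).$$
Given $(c,w)\in I\times X$, set $v=U-U(0)-c$. Let $\mathcal O\subset I\times X$ be the open set on which:

* $g$ is positive definite and $v_\infty>0$;
* every point of $D$ is a regular value of $h$;
* $\{h\ge0\}$ is diffeomorphic to a closed ball.

By Lemma 2.3, the TOV stars form a continuous curve $(c,w_c)$ in $\mathcal O$.

Recall that $2\operatorname{Ric}(g)=-L_gg-\mathcal Q(g,\partial g)+\mathcal L_\xi g$. Here $\mathcal L$ is the Lie derivative, and $\mathcal Q$ is smooth in $g$ and quadratic in $\partial g$. Put $\varphi^\oplus=\varphi$ where $Y\varphi>0$, and $\varphi^\oplus=0$ elsewhere. Consider the system
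$$\begin{aligned}-L_gg&=\mathcal Q(g,\partial g)+4\,dU^2+4\,d\varphi^2-2Wg,\\ -L_gU&=-\Sigma,\\ -L_g\varphi&=V\varphi^\oplus .\end{aligned}\tag{2.3}$$
Let $K(c,w)$ be $(-L_g)^{-1}$ applied to the right side.

The quadratic terms are $O(|x|^{-2\tau-2})$, and $2\tau>\tau'$. The matter terms are bounded and compactly supported, locally uniformly on $\mathcal O$. They converge almost everywhere when $(c,w)$ converges, because $h^{-1}(D)$ is a null set. Also, $W^{2,q}_{\tau'}$ embeds compactly in $C^1_\tau$. Hence $K:\mathcal O\to X$ is continuous and locally compact. The same holds, jointly in $\varepsilon\ge0$, for the maps $K^\varepsilon$ built from $\rho^\varepsilon$.

**Proposition 2.4.** *If $w=K(c,w)$, then $\xi=0$ and $(g,v,\varphi)$ is a star. Moreover, either $\varphi\equiv0$ or $Y\varphi>0$ off the mirrors.*

*Proof.* The function $\varphi$ vanishes on the mirrors and at infinity, and $L_g\varphi=0$ on $\{Y\varphi<0\}$. By the maximum principle this set is empty, so $\varphi^\oplus=\varphi$. The strong maximum principle gives the last assertion, since $\Gamma$ permutes the chambers transitively.

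Write $\Phi=(v,\varphi)$. The first right side in (2.3) lies in $W^{1,q}_{\rm loc}$, so $g\in W^{3,q}_{\rm loc}$. That equation reads
$$\operatorname{Ric}-2\,d\Phi\cdot d\Phi+Wg=\tfrac12\mathcal L_\xi g. \tag{2.4}$$
By (1.4) and the other two equations, $dW=-4L_g\Phi\cdot d\Phi$. Apply $\operatorname{div}-\frac12d\operatorname{tr}$ to (2.4). The Bianchi identity gives
$$\Delta_g\xi+\operatorname{Ric}(\xi)=4(\xi\Phi)\cdot\nabla\Phi. \tag{2.5}$$
Pairing with $\xi$ and using (2.4) again, we find
$$L_g|\xi|^2=2|\nabla\xi|^2+4|\xi\Phi|^2+2W|\xi|^2\ge0 .$$
Since $\xi\to0$ at infinity, $\xi=0$. ∎

Accordingly, the set of fixed points is a disjoint union $\mathcal S=\mathcal S^0\cup\mathcal S^+$, where $\varphi\equiv0$ on $\mathcal S^0$ and $\mathcal S^+$ consists of scalarized stars.

## 3 A necessary condition for bifurcation and an index formula

### 3.1 TOV stars within general relativity

Let $K_0$ and $K_0^\varepsilon$ be the restrictions of $K$ and $K^\varepsilon$ to $\{\varphi=0\}$. Let $w_c^\varepsilon$ be the TOV star for $\rho^\varepsilon$.

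**Proposition 3.1.** *Let $c\in I$. If $(c',\varepsilon,w)$ is close enough to $(c,0,w_c)$ and $w=K_0^\varepsilon(c',w)$, then $w=w^\varepsilon_{c'}$.*

*Proof.* Otherwise there are fixed points $w_n\to w_c$, with parameters $(c_n,\varepsilon_n)\to(c,0)$, that differ from $\bar w_n=w_{c_n}^{\varepsilon_n}$. We measure the difference in the weaker norm
$$d_n=\sup\langle x\rangle^\tau|w_n-\bar w_n| .$$
Put $\omega_n=(w_n-\bar w_n)/d_n$. Let $k_n$ be its metric component, and let $u_n=(v_n-\bar v_n)/d_n$. Then $|u_n|\le2$ and $u_n(0)=0$.

Subtracting the two copies of (2.3) gives
$$L_{g_n}\omega_n=B_n\partial\omega_n+C_n\omega_n+(R_n,S_n). \tag{3.1}$$
Here $|B_n|\le C\langle x\rangle^{-1-\tau}$. The coefficients $C_n$ are bounded in $L^q_{\rm loc}$ and are $O(|x|^{-2-\tau})$ at infinity, uniformly in $n$. The terms $R_n$ and $S_n$ are supported in a fixed ball, and $R_n$ is bounded because $W$ is Lipschitz. Finally,
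$$S_n=\big(\Sigma_n(v_n)-\Sigma_n(\bar v_n)\big)/d_n,$$
where $\Sigma_n$ is the function of $v$ given by (1.3) with $\varphi=0$ and density $\rho^{\varepsilon_n}$.

Near the origin $S_n$ is bounded, because $c\notin D$. Since $\Sigma_n$ is nonincreasing, everywhere
$$|S_n|\le\big(\Sigma_n(\bar v_n-2d_n)-\Sigma_n(\bar v_n+2d_n)\big)/d_n .$$
On a fixed annulus the radial derivative of $\bar v_n$ is bounded below by a positive constant. Hence the integrals of $|S_n|$ along rays from the origin are uniformly bounded. It follows that $S_n$ is the Euclidean divergence of the uniformly bounded field
$$\frac{x}{|x|^3}\int_0^{|x|}r^2S_n(rx/|x|)\,dr .$$

Write (3.1) in divergence form. Caccioppoli's inequality and the interior $W^{1,q}$ estimates bound $\omega_n$ in $W^{1,q}_{\rm loc}$. Then (3.1) bounds $k_n$ in $W^{2,q}_{\rm loc}$, and bounds $u_n$ in $W^{2,q}$ near the origin.

Outside a large ball, scaled estimates give $|\partial\omega_n|\le C|x|^{-1-\tau}$, and so $|L_{g_n}\omega_n|\le C|x|^{-2-2\tau}$. Comparison with the supersolution $|x|^{-\tau'}$ yields $|\omega_n|\le C|x|^{-\tau'}$. A subsequence therefore converges in the weighted supremum norm, and the limit $(k,u)$ of $(k_n,u_n)$ is nonzero.

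By Proposition 2.4, both $w_n$ and $\bar w_n$ solve (1.2) and have $\xi=0$. Pass to the limit in the difference quotients of these equations. Those of $W$ tend to $-4\Sigma u$ boundedly almost everywhere. Near the origin, $S_n\to\Sigma_vu$ in the same sense, where $\Sigma_v=\partial\Sigma/\partial v$. So $(k,u)$ satisfies the assumptions of Theorem A.1 and must vanish. This is a contradiction. ∎

**Corollary 3.2.** *For each $c\in I$, $\operatorname{ind}(K_0(c,\cdot),w_c)=\pm1$.*

*Proof.* By Proposition 3.1 and homotopy invariance, we may replace $\rho$ by $\rho^\varepsilon$ with small $\varepsilon>0$. Then the map is differentiable and the TOV star is smooth.

A fixed vector of the derivative gives a smooth solution $(k,u)$ of the linearization of (2.3). Let $\eta$ be the corresponding variation of $\xi$. Linearizing the derivation of (2.5) gives
$$\Delta_g\eta=2(\eta v)\nabla v+W\eta .$$
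Thus $|\eta|^2$ is subharmonic and tends to zero at infinity, so $\eta=0$. Theorem A.1 now gives $(k,u)=0$. ∎

### 3.2 The necessary condition

**Lemma 3.3.** *Let $g$ be the metric of $w_c$, and let $\theta\in[0,1]$. Suppose that $0\ne\phi\in W^{2,q}_{\tau'}$ is $\chi$-equivariant and*
$$-\Delta_g\phi=\theta V_c\phi^\oplus+F,\qquad YF\ge0 .$$
*Then $\theta\Lambda_\ell(c)\le1$, with equality if $F=0$.*

*Proof.* The maximum principle gives $Y\phi\ge0$, as in Proposition 2.4. So $z(s)=\int_{S^2}\phi(s,\omega)Y(\omega)\,d\omega$ is nonnegative and not identically zero. It satisfies
$$-(f^2z')'+\big(\ell(\ell+1)-\theta V_cf^2\big)z\ge0. \tag{3.2}$$
Hence $z>0$ for $s>0$. Multiplying (3.2) by $\zeta^2/z$, with $\zeta\in C_c^\infty(0,\infty)$, and integrating by parts gives $\theta\Lambda_\ell\le1$.

If $F=0$, then (3.2) is an equality. Both $z$ and $z'$ are bounded near $0$, and $z,\ sz'=O(s^{-\tau})$ at infinity. So we may test (3.2) with $z$, and approximate $z$ in (1.5) by compactly supported functions. This gives $\theta\Lambda_\ell\ge1$. ∎

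**Theorem 3.4.** *If $(c,w_c)\in\overline{\mathcal S^+}$, then $\Lambda_\ell(c)=1$.*

*Proof.* Take points of $\mathcal S^+$ converging to $(c,w_c)$, and put $\phi_n=\varphi_n/\|\varphi_n\|_{C^1_\tau}$. Then $-L_{g_n}\phi_n=V_n\phi_n^\oplus$. The $V_n$ are supported in a fixed ball and tend to $V_c$ boundedly almost everywhere. By Lemma 2.1(i) and the compact embedding, a subsequence converges in $C^1_\tau$ to a nonzero solution of $-\Delta_g\phi=V_c\phi^\oplus$. Apply Lemma 3.3. ∎

### 3.3 The index formula

**Theorem 3.5.** *If $\Lambda_\ell(c)\ne1$, then $w_c$ is an isolated fixed point of $K(c,\cdot)$. Its index is $\pm1$ if $\Lambda_\ell(c)<1$, and $0$ if $\Lambda_\ell(c)>1$.*

*Proof.* Deform (2.3) with a parameter $t\in[0,1]$. In the first two equations, replace $\varphi$ by $t\varphi$. In the third, evaluate $L_g$ and $V$ at $w_c+t(w-w_c)$.

The proof of Theorem 3.4 shows that, uniformly in $t$, fixed points near $w_c$ have $\varphi=0$. By Proposition 3.1 they equal $w_c$. At $t=0$ the map is $K_0(c,\cdot)\times P$, where
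$$P\phi=(-\Delta_g)^{-1}(V_c\phi^\oplus)$$
and $g$ is the TOV metric. By Corollary 3.2, the index is $\pm\operatorname{ind}(P,0)$.

Suppose $\Lambda_\ell<1$. By Lemma 3.3, $\theta P$ has no nonzero fixed point for $\theta\in[0,1]$. So $\operatorname{ind}(P,0)=1$.

Suppose $\Lambda_\ell>1$, and let $F=Y\mathbf 1_{\{|x|<1\}}$. By Lemma 3.3, the map $P+t(-\Delta_g)^{-1}F$ has only the fixed point $0$ for $t=0$, and has none for $t>0$. So $\operatorname{ind}(P,0)=0$. ∎

## 4 A bifurcation theorem of Rabinowitz type

### 4.1 The global branch

For $J\subset I$ write $\mathcal T_J=\{(c,w_c):c\in J\}$. Closures are taken in $\mathcal O$.

**Theorem 4.1.** *Let $J=[c_1,c_2]\subset I$, and suppose that*
$$(\Lambda_\ell(c_1)-1)(\Lambda_\ell(c_2)-1)<0 .$$
*Let $\mathcal C$ be the component of $\overline{\mathcal S^+}\cup\mathcal T_J$ that contains $\mathcal T_J$. Then at least one of the following holds:*

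(i) *$\mathcal C$ is not compact;*

(ii) *$\mathcal C$ contains a star with $\varphi\equiv0$ that does not belong to $\mathcal T_J$.*

*In either case, $\mathcal C$ contains scalarized stars at every sufficiently small positive distance from $\mathcal T_J$. On every scalarized star of $\mathcal C$, the field $\varphi$ vanishes exactly on the mirrors of $\Gamma$.*

*Proof.* By Theorem 3.4, the endpoints of $\mathcal T_J$ are not in $\overline{\mathcal S^+}$. Choose an open interval $J'$ with $J\subset J'\subset I$ such that $\mathcal T_{J'\setminus(c_1,c_2)}$ misses $\overline{\mathcal S^+}$. By Proposition 3.1, $\mathcal T_{J'}$ is open in $\mathcal S^0$. Hence $\mathcal E=\mathcal S^0\setminus\mathcal T_{J'}$ is closed in $\mathcal O$.

Suppose that both alternatives fail. Then $\mathcal C$ is a compact component of the locally compact space $\overline{\mathcal S^+}\cup\mathcal T_J$, and it misses $\mathcal E$. It therefore has a compact, relatively open neighbourhood $\mathcal Z$ in that space which also misses $\mathcal E$.

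The set $\mathcal Z\cap\{c\in J\}$ is compact and open in $\mathcal S\cap\{c\in J\}$. So its slices at $c_1$ and $c_2$ have the same index.

The set $\mathcal Z\cap\overline{\mathcal S^+}\cap\{c\le c_1\}$ is compact. By the choice of $J'$ it lies in $\mathcal S^+$, so it is open in $\mathcal S\cap\{c\le c_1\}$. Its slices are empty near the left end of $I$. Hence its slice at $c_1$ has index zero. The same argument applies to $c\ge c_2$.

By additivity, $w_{c_1}$ and $w_{c_2}$ have the same index. This contradicts Theorem 3.5, and proves the alternative.

In particular $\mathcal C\ne\mathcal T_J$. Since $\mathcal C$ is connected, the distance to $\mathcal T_J$ takes all small positive values on it. Points at small positive distance lie neither in $\mathcal E$ nor in $\mathcal T_{J'}$, so they belong to $\mathcal S^+$. The last assertion is Proposition 2.4. ∎

### 4.2 Sufficient criteria

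**Corollary 4.2.** *Suppose that $0$ is an endpoint of $I$. There is a constant $C$, depending only on $\rho$ and $I$, such that Theorem 4.1 applies to some $J$ whenever $\beta<-C(\ell+1)^2$.*

*Proof.* We have $\rho>3p$ where $0<h<\log\frac43$. Fix $c_2\in I$ and a test function supported in this layer of the star $w_{c_2}$. For $\beta<0$, (1.5) gives $\Lambda_\ell(c_2)\ge|\beta|/(C(\ell+1)^2)$.

For any $c\in I$, the function $v_\infty-v$ is positive and $-\Delta_g(v_\infty-v)=\Sigma$. Testing with $z^2/(v_\infty-v)$ gives
$$\int\Sigma z^2f^2\,ds\le(v_\infty-v(0))\int f^2z'^2\,ds .$$
If $R$ is the radius, then $v(R)-v(0)=c$ and $v_\infty-v(R)\le m(R)/R$. Since $|V_c|\le|\beta|\Sigma$, Lemma 2.2(iii) yields
$$\Lambda_\ell(c)\le|\beta|\,c\,(1+2e^{12c}).$$
This is less than $1$ for small $c$. ∎

**Example 4.3.** Let $\rho$ be constant for $h>0$, and let $I=(0,\infty)$. Then Theorem 4.1 applies for $\beta\le-6$ if $\ell=0$, for $\beta\le-25$ if $\ell=1$, and for $\beta\le-50$ if $\ell=2$.

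To see this, take the interior Schwarzschild star whose mass is $7/32$ of its area radius, and scale that radius to $1$. Let $r$ be the area coordinate, $N$ the lapse, and $y^{-2}$ the $rr$-component of $\mathbf g$. The quotient (1.5) becomes
$$\frac{4\pi|\beta|\int(\rho-3p)Ny^{-1}r^2z^2\,dr}{\int\big(Nyr^2z_r^2+\ell(\ell+1)Ny^{-1}z^2\big)\,dr}.$$
For $r>1$ we have $N^2=y^2=1-\frac7{16r}$. For $r<1$ we have $y^2=1-\frac7{16}r^2$ and $N=\frac98-\frac y2$, so that
$$Ny\le\tfrac58,\qquad N\le y,\qquad 4\pi(\rho-3p)\frac Ny=\frac{21}{32}\Big(\frac9{4y}-2\Big)\ge\frac{21}{32}\Big(\frac14+\frac{63}{128}r^2\Big).$$
Take $z=r^{-\ell-1}$ for $r>1$, and the following functions for $r<1$. They are admissible by approximation.

| $\ell$ | $z$ | numerator$/\lvert\beta\rvert$ | denominator |
|---|---|---|---|
| $0$ | $(3-r^2)/2$ | $>0.164$ | $<0.91$ |
| $1$ | $2r-r^3$ | $>0.126$ | $<3.06$ |
| $2$ | $3r^2-2r^4$ | $>0.121$ | $<5.90$ |

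In each case $\Lambda_\ell>1$ at this star, while $\Lambda_\ell(c)<1$ for small $c$ by the proof of Corollary 4.2. These thresholds are not optimal.

### 4.3 Comparison with previous work

For $\ell=0$, Theorem 4.1 proves the bifurcation seen numerically in [4], at the linear threshold studied in [10]. For $\ell\ge1$, the closest work we know is that of Herdeiro, Radu, Sanchis-Gual and Font [12]. They computed non-spherical static black holes in a different theory, in which the scalar field couples to a Maxwell field.

The global argument is that of Rabinowitz [20]. The index jump from $1$ to $0$ is familiar from positive maps [1, 5]. Harmonic coordinates and weighted spaces were used for nearly Newtonian rotating stars by Heilig [11]. The maximum principle for $\xi$ adapts an idea of Figueras, Lucietti and Wiseman [7]. Static linear perturbations of stars were studied in [14, 15]. Appendix A uses the tensor harmonics of Regge and Wheeler [22] and the longitudinal gauge of cosmology [18], arranged so that $\rho$ is differentiated only near the centre.

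We make no claim about dynamical stability. Pulsar observations exclude scalarization in the massless model [6], so our results are statements about its field equations.

## 5 Symmetry of the bifurcating stars

**Theorem 5.1.** *The symmetry group of every star in $\mathcal S^+$ is exactly $G$. More generally, if $(g_i,v_i,\varphi_i)$, $i=1,2$, are stars in $\mathcal S^+$, and a diffeomorphism $\Psi$ satisfies $\Psi^*g_2=g_1$ and $v_2\circ\Psi=v_1$, then $\Psi\in G$.*

Thus these stars are not spherical if $\ell\ge1$, and they have no continuous spatial symmetry if $\ell\ge2$. Distinct points of $\mathcal S^+$ are geometrically distinct.

*Proof.* The map $\Psi$ is bi-Lipschitz, and its components are $g_1$-harmonic. The transformation law of the Christoffel symbols gives $\partial^2\Psi=O(|x|^{-1-\tau})$. Hence $\Psi=Ax+O(|x|^{1-\tau})$ for some $A\in O(3)$. By Lemma 2.1(ii), $\Psi=Ax+x_0$.

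Since $-\mathrm{id}\in G$, the function $v_2$ is symmetric about both $0$ and $x_0$. It is nonconstant and has a limit at infinity, so $x_0=0$.

Put $\hat\varphi=\varphi_2\circ A$. Outside a large ball the fields are smooth, and (1.2) gives $d\varphi_1^2=d\hat\varphi^2$. So one of the two $g_1$-harmonic functions $\varphi_1\pm\hat\varphi$ is constant on an open set. By unique continuation and decay, it vanishes outside the ball. Both $\varphi_i$ have nodal set $\{Y=0\}$, so $A$ permutes the mirrors. ∎

**Remark 5.2.** If $\ell\ge2$ and $\beta\ne\frac13$, the matter metric $e^{2a}\mathbf g$ is not spherically symmetric either. Outside the body its scalar curvature is
$$e^{-2a}(2-6a''-6a'^2)\,|d\varphi|^2_{\mathbf g}.$$
This vanishes along a line where two mirrors meet. Spherical symmetry would make it vanish on a whole neighbourhood of infinity. Then $\varphi$ would vanish there, which is false.

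## 6 Spherical stars with prescribed central pressure

**Theorem 6.1.** *Assume Hypothesis 1.1 with $a=-b\varphi^2/2$, $b>0$. Let $c\in(0,\infty)\setminus D$, and suppose that for some $\kappa>0$*
$$\rho\ge\kappa h^3\quad\text{and}\quad\rho\ge(3+\kappa)p\qquad\text{on }(0,c].$$
*If $\Lambda_0(c)>1$, there is a spherical star with central enthalpy $c$ and $\varphi>0$ everywhere.*

*Proof.* Solve (2.1) with $h(0)=c$ and $\varphi(0)=t>0$. For $h\le c$ we have $\theta b\Sigma\le V\le b\Sigma$, where $\theta=\kappa/(6+\kappa)$. As long as $\varphi>0$, it follows that $\varphi$ and $h$ decrease, $a(\varphi)$ increases, and
$$\theta b\,\varphi\,v'\le-\varphi'\le b\,t\,v'. \tag{6.1}$$
So the solution continues past the first zero of $\varphi$, if there is one. If there is none, it exists for all $s$ and has finite radius $R$ by Lemma 2.2(ii).

Let $A_-$ be the set of $t$ for which $\varphi$ has a zero. Let $A_+$ be the set of $t$ for which $\varphi$ stays positive and has a positive limit.

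*Step 1: both sets are open.* For $A_-$, this holds because the first zero is transversal. If $t\in A_+$, then $Q=-f^2\varphi'$ is constant for $s\ge R$. Choose $s_1>R$ with $\varphi(s_1)>Q/s_1$. This inequality and $h(s_1)<0$ persist for nearby $t$. Since $f\ge s$, they give $\varphi\ge\varphi(s_1)-Q/s_1>0$ on $[s_1,\infty)$.

*Step 2: small $t$ lie in $A_-$.* As $t\to0$, the quotient $\varphi/t$ converges locally uniformly to the regular solution of $(f^2z')'=-f^2V_cz$, $z(0)=1$, on the TOV star. If $z$ were positive everywhere, the argument following (3.2) would give $\Lambda_0(c)\le1$. So $z$ changes sign.

*Step 3: large $t$ lie in $A_+$.* While $h>0$ and $\varphi>0$, we have $b(t^2-\varphi^2)/2\le c$. For large $t$ this gives $\varphi\ge t/2$. By Lemma 2.2(ii), $h$ reaches zero at some finite $R$.

On $[0,R]$, (6.1) gives $-h'\ge-b\varphi\varphi'\ge\theta b^2t^2v'/4$. Hence $v(R)-v(0)=O(t^{-2})$. Beyond $R$ we have $v'\le m(R)/s^2$, so Lemma 2.2(iii) gives $v-v(0)=O(t^{-2})$ for as long as $\varphi>0$. By (6.1) again, $\varphi\ge t-O(t^{-1})$ throughout.

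The sets $A_\pm$ are disjoint, open and nonempty, so some $t>0$ lies in neither. For this $t$, the field $\varphi$ is positive and tends to zero. By Lemma 2.3 the solution is a star. ∎

## A Appendix: The linearized Einstein–Euler equations

Let $(g,v)$ be a TOV star with central enthalpy outside $D$, in the coordinates of Lemma 2.3. Note that $v'>0$ for $s>0$, with $v'\asymp s$ near $0$ and $v'\asymp s^{-2}$ at infinity. A dot denotes the variation of a geometric quantity when $g$ varies in the direction $k$.

**Theorem A.1.** *Let $k\in C^1_\tau\cap W^{2,q}_{\rm loc}$ and $u\in W^{1,q}_{\rm loc}$ be $G$-invariant. Assume that $u(0)=0$, and that $u-u_\infty=O(|x|^{-\tau})$ for some constant $u_\infty$. Suppose that*
$$\dot{\operatorname{Ric}}=4\,dv\,du+4\Sigma u\,g-Wk,\qquad \dot\xi=0. \tag{A.1}$$
*Suppose also that near the origin $u\in W^{2,q}$ and*
$$\Delta_gu+\dot\Delta v=\Sigma_vu. \tag{A.2}$$
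*Then $k=0$ and $u=0$.*

*Proof.* *Step 1: gauge solutions.* Call a vector field $\Xi\in W^{1,q}_{\rm loc}(\mathbb R^3\setminus\{0\})$ admissible if $|\Xi|\le C|x|\langle x\rangle^{-\tau}$. Away from the origin, the pair $(\mathcal L_\Xi g,\Xi v)$ solves the first equation of (A.1), and it solves (A.2) in a punctured neighbourhood of the origin. For smooth $\Xi$ this is covariance. The general case follows by approximation, since $f\in W^{3,\infty}_{\rm loc}$ and $v\in W^{2,\infty}_{\rm loc}$.

For such a pair $\dot\xi^i=\Delta_g(\Xi^i)$, where $\Xi^i=\Xi(x^i)$. If $\dot\xi=0$, the functions $\Xi^i$ are therefore harmonic, with a removable singularity at $0$. They are constant by Lemma 2.1(ii), and they vanish at $0$. So it suffices to show that $(k,u)$ is generated by an admissible field.

Project $(k,u)$ onto tensor spherical harmonics. The projections are averages over $O(3)$, so they preserve (A.1) and the bounds. There is no component of degree one, because $G\cap SO(3)$ fixes no nonzero vector. For $\ell\le1$ this is clear, and for $\ell\ge2$ the group contains the half-turns about the normals of two different mirrors.

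In Steps 2 and 3, $Z$ is a spherical harmonic of degree $j\ge2$, and $\lambda=j(j+1)-2>0$.

*Step 2: polar components.* Here $u=u_0(s)Z$ and
$$k=k_1Z\,ds^2+2k_2\,ds\,dZ+f^2\big(k_3Z\sigma+k_4\nabla_\sigma^2Z\big).$$
The functions $u_0$, $k_1$, $k_2/s$, $k_3$, $k_4$ and $sk_4'$ are $O(\langle s\rangle^{-\tau})$. Subtract the gauge solution of the admissible field
$$\Xi=\big(k_2-\tfrac12f^2k_4'\big)Z\,\partial_s+\tfrac12k_4\nabla_\sigma Z .$$
What remains has the form $(2\alpha Z\,ds^2+2\psi Zf^2\sigma,\ \hat uZ)$. The functions $\psi$ and $\hat u$ are locally absolutely continuous and $O(\langle s\rangle^{-\tau})$.

The spheres $\{s=\text{const}\}$ remain umbilic. So the trace-free tangential part of (A.1) says that $\alpha$ times the trace-free Hessian of $Z$ vanishes. Thus $\alpha=0$. The Codazzi and Gauss equations then give
$$\psi'=-2v'\hat u,\qquad 2\frac{f'}f\psi'-\frac{\lambda}{f^2}\psi=2v'\hat u'-2\Sigma\hat u .$$
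Put $z=\hat u/v'$ and use $\Sigma=v''+2f'v'/f$. We obtain
$$\psi'=-2v'^2z,\qquad z'=-\frac{\lambda\psi}{2f^2v'^2},$$
and consequently
$$(\psi z)'=-2v'^2z^2-\frac{\lambda\psi^2}{2f^2v'^2}. \tag{A.3}$$

Near $0$ we have $z=O(1/s)$ and $\psi=\psi(0)+O(s^2)$. If $\psi(0)\ne0$, the equation for $z'$ would give $|z|\asymp s^{-3}$. So $\psi(0)=0$ and $\psi z\to0$.

At infinity $\psi\to0$ and $\psi'=O(s^{-2-\tau})$, so $\psi=O(s^{-1-\tau})$. Also $z=O(s^{2-\tau})$. Hence $\psi z=O(s^{1-2\tau})\to0$.

Integrating (A.3) gives $\psi=z=0$. By Step 1, the component vanishes.

*Step 3: axial components.* Let $e$ be the vector field on $S^2$ dual to $*dZ$. Here $u=0$ and
$$k=2k_5\,ds\,(*dZ)+f^2k_6\,\mathcal L_e\sigma .$$
Subtracting the gauge solution of the admissible field $k_6e$ leaves a tensor $2f^2k_7\,ds\,(*dZ)$. This changes the second fundamental form of the spheres by the trace-free tensor $-\frac12f^2k_7\mathcal L_e\sigma$.

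Since $\operatorname{div}_\sigma\mathcal L_e\sigma=-\lambda\,{*dZ}$, the Codazzi equation gives $k_7=0$. By Step 1, this component vanishes too.

*Step 4: the radial component.* We now know that $u$ is radial and $k=2\alpha\,ds^2+2\psi f^2\sigma$. Subtract the gauge solution of the admissible field $(\int_0^s\alpha)\,\partial_s$. What remains is a pair $(E\sigma,\hat u)$. Near $0$ we have $E=O(s^2)$ and $E'=O(s)$, while $\hat u$ is Lipschitz with $\hat u(0)=0$.

By (A.1) and (A.2),
$$E''=2WE-8\Sigma f^2\hat u,\qquad (f^2\hat u'+Ev')'=f^2\Sigma_v\hat u+\Sigma E,$$
where the second equation holds near $0$. Let $M(s)=\sup_{(0,s)}|\hat u|$. For small $s$, the first equation gives $|E|\le Cs^4M$, and the second then gives $M\le Cs^2M$. So $E$ and $\hat u$ vanish near $0$.

For $s>0$ we have $v'>0$. The linearization of (2.2) therefore expresses $\hat u'$ linearly in $\hat u$, $E$ and $E'$, with locally bounded coefficients. Together with the equation for $E''$, this is a linear system of ordinary differential equations. Hence $E=\hat u=0$ everywhere, and Step 1 completes the proof. ∎

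## References

[1] H. Amann, Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces, *SIAM Rev.* 18 (1976), 620–709.

[2] R. Bartnik, The mass of an asymptotically flat manifold, *Comm. Pure Appl. Math.* 39 (1986), 661–693.

[3] R. Beig and W. Simon, On the uniqueness of static perfect-fluid solutions in general relativity, *Comm. Math. Phys.* 144 (1992), 373–390.

[4] T. Damour and G. Esposito-Farèse, Nonperturbative strong-field effects in tensor-scalar theories of gravitation, *Phys. Rev. Lett.* 70 (1993), 2220–2223.

[5] E. N. Dancer, Global solution branches for positive mappings, *Arch. Rational Mech. Anal.* 52 (1973), 181–192.

[6] D. D. Doneva, F. M. Ramazanoğlu, H. O. Silva, T. P. Sotiriou and S. S. Yazadjiev, Spontaneous scalarization, *Rev. Mod. Phys.* 96 (2024), 015004; arXiv:2211.01766.

[7] P. Figueras, J. Lucietti and T. Wiseman, Ricci solitons, Ricci flow, and strongly coupled CFT in the Schwarzschild Unruh or Boulware vacua, *Class. Quantum Grav.* 28 (2011), 215018.

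[8] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[9] A. Granas and J. Dugundji, *Fixed Point Theory*, Springer, 2003.

[10] T. Harada, Stability analysis of spherically symmetric star in scalar-tensor theories of gravity, *Prog. Theor. Phys.* 98 (1997), 359–379.

[11] U. Heilig, On the existence of rotating stars in general relativity, *Comm. Math. Phys.* 166 (1995), 457–493.

[12] C. A. R. Herdeiro, E. Radu, N. Sanchis-Gual and J. A. Font, Spontaneous scalarization of charged black holes, *Phys. Rev. Lett.* 121 (2018), 101102.

[13] M. W. Horbatsch and C. P. Burgess, Semi-analytic stellar structure in scalar-tensor gravity, arXiv:1006.4411.

[14] K. H. Lockitch, Stability and rotational mixing of modes in Newtonian and relativistic stars, arXiv:gr-qc/9909029.

[15] H. P. Künzle and J. R. Savage, A global analysis approach to the general relativistic fluid ball problem, *Gen. Relativ. Gravit.* 12 (1980), 155–174.

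[16] L. Lindblom and A. K. M. Masood-ul-Alam, On the spherical symmetry of static stellar models, *Comm. Math. Phys.* 162 (1994), 123–145.

[17] A. K. M. Masood-ul-Alam, Proof that static stellar models are spherical, *Gen. Relativ. Gravit.* 39 (2007), 55–85.

[18] V. F. Mukhanov, H. A. Feldman and R. H. Brandenberger, Theory of cosmological perturbations, *Phys. Rep.* 215 (1992), 203–333.

[19] M. Özinan, K. İ. Ünlütürk and F. M. Ramazanoğlu, Underlying mechanisms of phase transitions in scalar-tensor theories, arXiv:2604.24867.

[20] P. H. Rabinowitz, Some global results for nonlinear eigenvalue problems, *J. Funct. Anal.* 7 (1971), 487–513.

[21] T. Ramming and G. Rein, Spherically symmetric equilibria for self-gravitating kinetic or fluid models in the nonrelativistic and relativistic case: a simple proof for finite extension, *SIAM J. Math. Anal.* 45 (2013), 900–914.

[22] T. Regge and J. A. Wheeler, Stability of a Schwarzschild singularity, *Phys. Rev.* 108 (1957), 1063–1069.

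[23] A. D. Rendall and B. G. Schmidt, Existence and properties of spherically symmetric static fluid bodies with a given equation of state, *Class. Quantum Grav.* 8 (1991), 985–1000.
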